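\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Random Vectors Attain the Grothendieck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in Grothendieck's inequality for random vectors.
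For two families of $n$ random unit vectors in $\R^d$, it tends to the real Grothendieck constant $K_G$ as soon as $n$ is superpolynomial in $d$.
For polynomial $n$ it is a staircase function of $\log n/\log d$, whose steps are exactly the best ratios of Hermite projection games of bounded degree.
The first step, on $d\ll n\ll d^3$, is $\pi/2$.
If the two families coincide, the first step is instead the Davie--Reeds constant $1.6769\ldots$.
\end{abstract}

\section{Introduction}

For matrices $A,C\in\R^{n\times n}$, write $\ip{A,C}=\sum_{i,j}A_{ij}C_{ij}$ and
\[
 \OPT(A)=\max_{x,y\in\{\pm1\}^n}\sum_{i,j}A_{ij}x_iy_j,
 \qquad
 \kappa(C)=\max_{A\ne0}\frac{\ip{A,C}}{\OPT(A)}\,.
\]
Call $C$ a \emph{correlation matrix} if $C_{ij}=\ip{u_i,v_j}$ for unit vectors $u_i,v_j$.
Then $\kappa(C)$ is the best constant in Grothendieck's inequality \cite{Gro} for these particular vectors, and
\begin{equation}\label{eq:kg}
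 K_G=\sup\{\kappa(C): C\text{ a correlation matrix}\}.
\end{equation}
The norm $\kappa(C)$ measures the unavoidable loss in rounding the vectors to signs.
By Tsirelson's theorem \cite{Tsi}, it is also the largest factor by which the quantum correlation $C$ violates a correlation Bell inequality.

The value of $K_G$ is unknown.
For decades the best lower bound was the constant $K_{\rm DR}=1.6769\ldots$ of Davie and Reeds \cite{Dav,Ree}, and the best upper bound was Krivine's $1.7822\ldots$ \cite{Kri}, which is not tight \cite{BMMN}.
After progress by Saha et al.\ \cite{Saha}, Heilman, Jones and Malavolta \cite{HJM} proved $1.773\le K_G\le1.7799$.
Their lower bound comes from a \emph{Hermite projection game} of bounded degree.

Much less is known about $\kappa(C)$ for typical vectors.
Gonz\'alez-Guill\'en et al.\ \cite{GJPV,GLPV} took the $u_i,v_j$ to be independent and uniform on the sphere $S^{d-1}$.
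They showed that $\kappa(C)>1$ with high probability when $d/n$ is a small enough constant.
We find the limit of $\kappa(C)$ when $d/n\to0$, outside of the critical windows $n\asymp d^3,d^5,\ldots$.

For odd $D$, let $K_D$ be the best lower bound on $K_G$ given by a game $q_1\Pi_1+q_3\Pi_3+\dots+q_D\Pi_D$, where $\Pi_m$ projects onto Hermite degree $m$.
Let $K_D^\circ$ be the best bound when a multiple of the identity may be added.
Both are defined precisely in \eqref{eq:KD}.
Let $u_1,\dots,u_n,v_1,\dots,v_n$ be independent and uniform on $S^{d-1}$, and put
\[
 C_{d,n}=(\ip{u_i,v_j})_{i,j},\qquad C^\circ_{d,n}=(\ip{u_i,u_j})_{i,j}\,.
\]

\begin{theorem}\label{thm:main}\hspace{0.1cm}
\begin{enumerate}[label=(\roman*)]
\item If $d\to\infty$ and $\log n/\log d\to\infty$, then $\kappa(C_{d,n})\to K_G$ and $\kappa(C^\circ_{d,n})\to K_G$ in probability.
\item For each odd $D$ there is a constant $L_D$ such that, whenever $d^D\le n\le d^{D+2}$,
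\[
 \E\bigl|\kappa(C_{d,n})-K_D\bigr|+\E\bigl|\kappa(C^\circ_{d,n})-K^\circ_D\bigr|
 \le L_D\left(\sqrt{\frac{d^D}{n}}+\sqrt{\frac{n}{d^{D+2}}}\right).
\]
\item The first steps are $K_1=\pi/2$ and $K_1^\circ=K_{\rm DR}$.
\end{enumerate}
\end{theorem}

Thus the supremum in \eqref{eq:kg} is approached by almost every configuration of $d^{\omega(1)}$ vectors.
This number can be far below the exponential size of a net on the sphere, so that all the vectors are nearly orthogonal.
The mechanism is that $n$ random points detect Hermite degree $m$ when $n\gg d^m$, and do not detect it when $n\ll d^m$.
A staircase with the same origin occurs in kernel regression \cite{GMMM}.

Theorem~\ref{thm:main} falls short of determining $K_G$, and it does not improve the numerical bounds of \cite{HJM}.
Section~\ref{sec:duality} contains the duality theory for bounded degree and the upper bounds, which hold for deterministic vectors too.
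Section~\ref{sec:sampling} proves the lower bounds, and Section~\ref{sec:assembly} completes the proof.

\subsection{Which steps have a short formula?}

\paragraph{Little Grothendieck constant.}
The number $\pi/2$ is the worst ratio over positive semidefinite matrices $A$.
By Theorem~\ref{thm:main}, it is also the ratio of typical vectors over all $A$, throughout the range $d\ll n\ll d^3$.

\paragraph{Davie--Reeds constant.}
Let $Z$ be a standard Gaussian and $p(s)=\Pr(|Z|<s)$. Then
\begin{equation}\label{eq:DR}
 K_{\rm DR}=\frac\pi2e^{h^2},\qquad\text{where } h=0.2557\ldots\text{ solves }\ \frac2\pi e^{-h^2}=1-2p(h).
\end{equation}
This number arose as the value of one construction.
Theorem~\ref{thm:main} identifies it as the exact Grothendieck constant of a random Gram matrix in the range $d\ll n\ll d^3$.

\paragraph{Higher steps.}
We have no formula for $K_3$.
The bounds of \cite{Saha,HJM} read $K_3\ge6\pi/11$ and $K_{21}\ge1.773$.
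Both staircases therefore jump at $n\asymp d^3$, and $d^{22}$ random vectors on each side already come within $0.4\%$ of $K_G$ for large $d$.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:rate}, the limit of $\kappa(C_{d,n})$ has infinitely many jumps exactly when no game of bounded degree attains $K_G$.
We do not know whether that is the case.

\paragraph{Parisi constant.}
In \cite{HJM}, $K_G$ is compared with the Parisi constant, although the first is a worst-case quantity and the second an average-case one.
Part (i) puts them on the same footing:
\[
 K_G=\lim_{d\to\infty}\E\,\kappa\bigl(C_{d,\lceil d^{\log d}\rceil}\bigr).
\]
The right side is the limiting value of one explicit random linear program.

\section{Duality in bounded degree}\label{sec:duality}

(We state the results first and prove them in Section~\ref{sec:proofs}.)

\subsection{Games and rounding schemes}

Let $\gamma_k$ be the standard Gaussian measure on $\R^k$.
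For $f,g:\R^k\to\{\pm1\}$ put $c_m(f,g)=\ip{\Pi_mf,\Pi_mg}$, with the inner product of $L_2(\gamma_k)$.
Cauchy--Schwarz gives $\sum_m|c_m(f,g)|\le1$.
For $t$-correlated standard Gaussian vectors $X,Y$,
\begin{equation}\label{eq:mehler}
 \E f(X)g(Y)=\sum_{m\ge0}c_m(f,g)\,t^m .
\end{equation}

Fix an odd $D$. For $q=(q_1,q_3,\dots,q_D)$ and $\lambda\in\R$, define the value of the corresponding game by
\[
 v(q,\lambda)=\sup_{k}\ \sup_{f,g:\R^k\to\{\pm1\}}\ \sum_{\text{odd }m\le D}q_mc_m(f,g)+\lambda\ip{f,g}.
\]
It is positive unless $(q,\lambda)=0$, because sign functions span a dense subspace of $L_2(\gamma_k)$.
Hence $v$ is a norm, and we may define
\begin{equation}\label{eq:KD}
 K_D=\max_{q\ne0}\frac{q_1}{v(q,0)},\qquad
 K_D^\circ=\max_{(q,\lambda)\ne0}\frac{q_1+\lambda}{v(q,\lambda)}\,.
\end{equation}
Clearly $1\le K_D\le K_D^\circ$.
Also $K_D^\circ\le K_G$. This is standard, and it follows again from Proposition~\ref{prop:lower} by letting $n\to\infty$ and then $d\to\infty$.

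A \emph{scheme} $\mu$ is a finitely supported distribution on pairs of sign functions $(f,g)$, not necessarily odd. Set
\[
 c_m(\mu)=\E_\mu c_m(f,g),\qquad e(\mu)=\E_\mu\ip{f,g},\qquad H_\mu(t)=\sum_{\text{odd }m}c_m(\mu)t^m .
\]
For a function $H$ and a matrix $C$, let $H[C]$ have entries $H(C_{ij})$.

\begin{lemma}\label{lem:round}
Let $\mu$ be a scheme and $C$ a correlation matrix. Then $\kappa(H_\mu[C])\le1$.
If $C$ is a Gram matrix of unit vectors, the same bound holds after the diagonal entries of $H_\mu[C]$ are replaced by $e(\mu)$.
\end{lemma}

Games \cite{RS} and schemes \cite{NR} are each known to approach $K_G$, and \cite{HJM} relates the two by convex duality.
The next lemma is a finite-dimensional version of that duality, in which the unwanted coefficients cancel exactly.

\begin{lemma}\label{lem:dual}
If $0<\beta<1/K_D$, there is a scheme $\mu$ with
\begin{equation}\label{eq:flat}
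 H_\mu(t)=\beta t+R(t),\qquad R(t)=\sum_{\textnormal{odd }m\ge D+2}c_m(\mu)t^m .
\end{equation}
If $0<\beta<1/K^\circ_D$, we may also require $e(\mu)=\beta$.
\end{lemma}

\begin{lemma}\label{lem:rate}
For every odd $D$, $\ \dfrac1{K_D}-\dfrac1{K_G}\le\dfrac{1+\ln(D+2)}{D+2}$.
\end{lemma}

\subsection{A Grothendieck inequality for incoherent vectors}

For a correlation matrix $C$, define
\[
 \eta_D(C)=\max_i\Bigl(\sum_jC_{ij}^{2D+4}\Bigr)^{1/2},\qquad
 \eta^\circ_D(C)=\max_i\Bigl(\sum_{j\ne i}C_{ij}^{2D+4}\Bigr)^{1/2}.
\]

\begin{theorem}\label{thm:upper}
Every correlation matrix satisfies $\kappa(C)\le K_D\bigl(1+\sqrt3\,\eta_D(C)\bigr)$.
Every Gram matrix of unit vectors satisfies $\kappa(C)\le K^\circ_D\bigl(1+\sqrt3\,\eta^\circ_D(C)\bigr)$.
\end{theorem}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:incoherent}, the factors $K_D$ and $K_D^\circ$ cannot be lowered.
Random vectors are therefore asymptotically the hardest to round among all incoherent ones.
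For $D=1$ the factors can be computed.

\begin{proposition}\label{prop:first}
$K_1=\pi/2$ and $K_1^\circ=K_{\rm DR}$.
\end{proposition}

\subsection{Proofs for the duality theory}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Any matrix of the form $(\E x_iy_j)$ with random signs $x_i,y_j$ has $\kappa\le1$.
Draw $(f,g)\sim\mu$, a matrix $G$ of independent standard Gaussians of the appropriate size, and independent uniform signs $s_i,s'_j$. Put
\[
 x_i=s_if(s_iGu_i),\qquad y_j=s'_jg(s'_jGv_j).
\]
Averaging over the signs extracts the odd part of \eqref{eq:mehler}, so $\E x_iy_j=H_\mu(C_{ij})$.
For a Gram matrix, take $s'_i=s_i$ instead.
The off-diagonal entries do not change, and $\E x_iy_i=e(\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $\calB$ be the set of vectors $(c_1(\mu),c_3(\mu),\dots,c_D(\mu),e(\mu))$ over all schemes.
It is bounded, convex and symmetric, and its support function is the norm $v$.
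So its interior is the open unit ball of the dual norm.
By \eqref{eq:KD}, the dual norm of $(1,0,\dots,0,1)$ is $K_D^\circ$.
Hence $(\beta,0,\dots,0,\beta)\in\calB$ for $\beta<1/K_D^\circ$.
Deleting the last coordinate gives the claim for $K_D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Take $\beta<1/K_D$ and $\mu$ as in \eqref{eq:flat}.
Let $C$ be a correlation matrix and $0<r<1$.
Then $rC$ is a correlation matrix, by adding orthogonal components to the vectors.
Every entrywise power of $C$ is one too, by taking tensor powers.
Lemma~\ref{lem:round} and \eqref{eq:kg} give
\[
 \beta r\,\kappa(C)\le\kappa(H_\mu[rC])+\kappa(R[rC])\le1+r^{D+2}K_G .
\]
Taking the supremum over $C$ yields $\beta r\le1/K_G+r^{D+2}$.
Since $\beta\le1$, we get $\beta\le1/K_G+(1-r)+r^{D+2}$.
Choose $r=1-\ln(D+2)/(D+2)$ and let $\beta\uparrow1/K_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
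Let $A_i$ denote row $i$ of a matrix $A$.
For a uniform sign vector $y$, Khintchine's inequality gives
$\OPT(A)\ge\sum_i\E|\ip{A_i,y}|\ge3^{-1/2}\sum_i\norm{A_i}_2$.
By Cauchy--Schwarz in each row, every matrix $M$ therefore satisfies
\begin{equation}\label{eq:rows}
 \kappa(M)\le\sqrt3\,\max_i\norm{M_i}_2 .
\end{equation}
Take $\beta<1/K_D$ and $\mu$ as in \eqref{eq:flat}. Since $|R(t)|\le|t|^{D+2}$ on $[-1,1]$,
\[
 \beta\kappa(C)\le\kappa(H_\mu[C])+\kappa(R[C])\le1+\sqrt3\,\eta_D(C).
\]
For a Gram matrix, take $\beta<1/K_D^\circ$ and $e(\mu)=\beta$.
The second matrix in Lemma~\ref{lem:round} equals $\beta C$ plus the off-diagonal part of $R[C]$.
Thus $\beta\kappa(C)\le1+\sqrt3\,\eta_D^\circ(C)$.
In both cases, let $\beta$ increase to its limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
We have $\norm{\Pi_1f}_2\le\E|Z|=\sqrt{2/\pi}$, with equality for a halfspace through the origin. So $K_1=\pi/2$.

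Let $\varphi$ be the density of $Z$, and put $b=4\varphi(h)^2=1-2p(h)=1/K_{\rm DR}$.
The pair $f=\sign(Z+h)$, $g=\sign(Z-h)$ has $c_1(f,g)=\ip{f,g}=b$.
Therefore $v(q,\lambda)\ge b(q_1+\lambda)$ for all $q_1,\lambda$, which gives $K_1^\circ\le1/b$.

The reverse inequality is the computation of Davie and Reeds, which we recall.
Given $f,g$, choose $s\in[0,\infty]$ with $p(s)=\Pr(f\ne g)$.
The function $w=(f+g)/2$ is bounded by $1$ and supported on a set of measure $1-p(s)$. By rearrangement,
\[
 c_1(f,g)\le\norm{\Pi_1w}_2^2\le\bigl(\E|Z|\mathbf 1_{|Z|\ge s}\bigr)^2=4\varphi(s)^2 .
\]
Put $\ell=2h\varphi(h)$. Then
\[
 c_1(f,g)-\ell\ip{f,g}\le F(s):=4\varphi(s)^2-\ell\,(1-2p(s)),
 \qquad F'(s)=4\varphi(s)\bigl(\ell-2s\varphi(s)\bigr).
\]
The function $s\varphi(s)$ increases on $[0,1]$ and decreases afterwards, and $h<1$.
So $F$ is maximized at $h$ or at $\infty$.
Since $\ell<0.21$ and $b>0.59$, we have $F(h)=b(1-\ell)>\ell=F(\infty)$.
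Hence $v(1,-\ell)\le b(1-\ell)$, and $K_1^\circ\ge1/b$.
\end{proof}

\section{Sampling Hermite projection games}\label{sec:sampling}

We show that a game of degree $D$ keeps its ratio when it is restricted to $n\gg d^D$ random points.
From now on, constants in $O_D(\cdot)$ depend only on $D$.

\begin{proposition}\label{prop:lower}
For every odd $D$ and all $d,n$,
\[
 \E\bigl(K_D-\kappa(C_{d,n})\bigr)_++\E\bigl(K^\circ_D-\kappa(C^\circ_{d,n})\bigr)_+
 =O_D\Bigl(\sqrt{d^D/n}+1/d\Bigr).
\]
\end{proposition}

\subsection{Signs on a sample}

Let $\Psi:\R^d\to\R^N$ list the orthonormal Hermite polynomials of odd degree at most $D$. Then $N=O_D(d^D)$.
Let $\calZ\subset\R^{2N+1}$ be the closure of the set
\[
 \bigl\{(\E f\Psi,\ \E g\Psi,\ \E fg): f,g:\R^d\to\{\pm1\}\bigr\},
\]
with expectations under $\gamma_d$.
By Bessel's inequality, the first two components of a point of $\calZ$ have norm at most $1$.

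The set $\calZ$ is convex.
Indeed, given two pairs $(f,g)$, use them alternately on parallel slabs of width $\eps$.
The indicator of every second slab converges weakly to $1/2$ in $L_2(\gamma_d)$ as $\eps\to0$.
So the closed set $\calZ$ contains midpoints.

Signs assigned to sample points may depend on the whole sample.
The next lemma says that they still behave like values of functions fixed in advance.

\begin{lemma}\label{lem:uniform}
Let $X_1,\dots,X_n\sim\gamma_d$ be independent.
There is a random variable $\delta\ge0$ with $\E\delta\le10\sqrt{N/n}$ such that, for all $x,y\in\{\pm1\}^n$, the point
\[
 z(x,y)=\frac1n\sum_{i=1}^n\bigl(x_i\Psi(X_i),\ y_i\Psi(X_i),\ x_iy_i\bigr)
\]
is within Euclidean distance $\delta$ of $\calZ$.
\end{lemma}

\begin{proof}
For $\theta=(w,w',s)$ in the unit ball of $\R^{2N+1}$, define functions on $\R^d$ by
\[
 \phi^\pm_\theta=|\ip{w\pm w',\Psi}|\pm s,\qquad
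 \phi_\theta=\max(\phi_\theta^+,\phi_\theta^-)=\max_{\xi,\zeta\in\{\pm1\}}\bigl(\xi\ip{w,\Psi}+\zeta\ip{w',\Psi}+s\xi\zeta\bigr).
\]
Optimizing $f,g$ pointwise shows that the support function of $\calZ$ at $\theta$ is $\E\phi_\theta$.
Also $\ip{\theta,z(x,y)}\le\frac1n\sum_i\phi_\theta(X_i)$.
Since $\calZ$ is closed and convex, the distance in question is at most
\[
 \delta:=\sup_{\norm\theta\le1}\Bigl(\frac1n\sum_i\phi_\theta(X_i)-\E\phi_\theta\Bigr).
\]

For a family $\psi=(\psi_\theta)$, write $\mathfrak R(\psi)=\E\sup_\theta\sum_i\sigma_i\psi_\theta(X_i)$, where the $\sigma_i$ are independent uniform signs.
Symmetrization gives $\E\delta\le2\mathfrak R(\phi)/n$.
The contraction principle \cite[Section 4.2]{LT} gives $\mathfrak R(|\psi|)\le\mathfrak R(\psi)$.
Since $\norm{w\pm w'}\le\sqrt2$ and $\E\norm\Psi^2=N$, it follows that
\[
 \mathfrak R(\phi^\pm)\le\sqrt2\,\E\Bigl\lVert\sum_i\sigma_i\Psi(X_i)\Bigr\rVert+\E\Bigl|\sum_i\sigma_i\Bigr|\le\sqrt{2Nn}+\sqrt n .
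\]
Finally, $2\phi=\phi^++\phi^-+|\phi^+-\phi^-|$.
A second use of contraction gives $\mathfrak R(\phi)\le\mathfrak R(\phi^+)+\mathfrak R(\phi^-)\le5\sqrt{Nn}$.
\end{proof}

\subsection{The sampled game}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We treat the two models together.
Realize the vectors as $u_i=X_i/\norm{X_i}$ and $v_j=Y_j/\norm{Y_j}$, with $X_i,Y_j\sim\gamma_d$.
\begin{itemize}
\item For $C=C_{d,n}$, all these points are independent. Set $K=K_D$ and $\lambda=0$.
\item For $C=C^\circ_{d,n}$, take $Y_i=X_i$ and set $K=K_D^\circ$.
\end{itemize}
Fix a maximizer in \eqref{eq:KD}, scaled so that $v(q,\lambda)=1$ and $q_1+\lambda=K$. It depends only on $D$.
Let $\Delta$ be the $N\times N$ diagonal matrix with entry $q_m$ at each Hermite polynomial of degree $m$. Define
\[
 A_{ij}=\frac1{n^2}\Psi(X_i)^T\Delta\Psi(Y_j)+\frac\lambda n\mathbf 1_{i=j}\,.
\]

\smallskip\noindent\textbf{1. The value of signs.}
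By the definition of $v$,
\begin{equation}\label{eq:onZ}
 a^T\Delta b+\lambda s\le1\qquad\text{for all }(a,b,s)\in\calZ .
\end{equation}
In the Gram model, $x^TAy$ is the left side of \eqref{eq:onZ} evaluated at $z(x,y)$.
Lemma~\ref{lem:uniform} then gives
\begin{equation}\label{eq:opt}
 \OPT(A)\le1+O_D(\delta+\delta^2),\qquad\E\delta=O_D\bigl(\sqrt{d^D/n}\bigr).
\end{equation}
In the independent model, apply the lemma to each sample and let $\delta$ be the larger error.
Then $\frac1n\sum_ix_i\Psi(X_i)$ is within $\delta$ of the closure of $\{\E f\Psi\}$, and $\frac1n\sum_jy_j\Psi(Y_j)$ is within $\delta$ of the closure of $\{\E g\Psi\}$.
Any $f$ may be paired with any $g$, and $\lambda=0$, so \eqref{eq:opt} holds again.

\smallskip\noindent\textbf{2. The value of the vectors.}
For $X\sim\gamma_d$, define the $N\times d$ matrices
\[
 M=\E\frac{\Psi(X)X^T}{\norm X},\qquad M_X=\frac1n\sum_i\Psi(X_i)u_i^T,\qquad M_Y=\frac1n\sum_j\Psi(Y_j)v_j^T .
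\]
In both models, $\ip{A,C}=\Tr(M_X^T\Delta M_Y)+\lambda$.

Bessel's inequality gives $\norm M_F\le1$.
By rotation invariance, the degree-one rows of $M$ form the matrix $(\E\norm X/d)I_d$.
Its squared Frobenius norm is $(\E\norm X)^2/d\ge1-1/d$, because $\operatorname{Var}\norm X\le1$ by the Gaussian Poincar\'e inequality.
The remaining rows thus have total squared norm at most $1/d$. Hence $\Tr(M^T\Delta M)=q_1+O_D(1/d)$.

Each of $M_X,M_Y$ is an average of $n$ independent matrices with mean $M$ and mean squared norm $N$.
So $\E\norm{M_X-M}_F^2\le N/n$, and the same holds for $M_Y$. By Cauchy--Schwarz,
\begin{equation}\label{eq:vec}
 \E\bigl|\ip{A,C}-K\bigr|=O_D\bigl(\sqrt{N/n}+N/n+1/d\bigr).
\end{equation}

\smallskip\noindent\textbf{3. Conclusion.}
The claim is trivial if $n<d^D$, so assume $n\ge d^D$.
We have $\kappa(C)\OPT(A)\ge\ip{A,C}$ and $0\le\kappa(C)\le K_G$. Therefore
\[
 (K-\kappa(C))_+\le\bigl|\ip{A,C}-K\bigr|+\min\bigl\{K,\ K_G(\OPT(A)-1)_+\bigr\}.
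\]
By \eqref{eq:opt}, the minimum is $O_D(\delta)$. Take expectations and use \eqref{eq:vec}.
\end{proof}

\section{Proof of the main theorem}\label{sec:assembly}

It remains to check that random vectors are incoherent until the next threshold.

\begin{lemma}\label{lem:incoherent}
If $n\le d^{D+2}$, then
$\E\eta_D(C_{d,n})^2+\E\eta^\circ_D(C^\circ_{d,n})^2=O_D(n/d^{D+2}+1/d)$.
\end{lemma}

\begin{proof}
If $T$ is a coordinate of a uniform point of $S^{d-1}$, then
\[
 \E T^{2D+4}\le\frac{(2D+3)!!}{d^{D+2}},\qquad \Pr(|T|>d^{-1/4})\le2e^{-\sqrt d/2}.
\]
In either model, the inner products summed in row $i$ are independent copies of $T$, conditionally on $u_i$.
Let $S_i$ be the sum of their $(2D+4)$-th powers, omitting those with $|T|>d^{-1/4}$.
Each term of $S_i$ lies in $[0,b]$, where $b=d^{-3/2}$.
Using $e^x\le1+2x$ on $[0,1]$, we get $\E e^{S_i/b}\le\exp(2n\E T^{2D+4}/b)$.
Jensen's inequality now gives
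\[
 \E\max_iS_i\le b\ln\sum_i\E e^{S_i/b}\le b\ln n+2n\E T^{2D+4}=O_D(1/d+n/d^{D+2}).
\]
The omitted terms in all rows together have expectation at most $2n^2e^{-\sqrt d/2}=O_D(1/d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For each fixed odd $D$ we have $d^D/n\to0$.
By Proposition~\ref{prop:lower}, both norms are at least $K_D-o(1)$ in probability.
Both are at most $K_G$ by \eqref{eq:kg}, and $K_D\to K_G$ by Lemma~\ref{lem:rate}.

(ii) Theorem~\ref{thm:upper} and Lemma~\ref{lem:incoherent} give
\[
 \E\bigl(\kappa(C_{d,n})-K_D\bigr)_++\E\bigl(\kappa(C^\circ_{d,n})-K^\circ_D\bigr)_+=O_D\Bigl(\sqrt{n/d^{D+2}}+d^{-1/2}\Bigr).
\]
Add Proposition~\ref{prop:lower}.
The terms $d^{-1/2}$ and $d^{-1}$ are absorbed, since $\sqrt{d^D/n}+\sqrt{n/d^{D+2}}\ge2d^{-1/2}$.

(iii) This is Proposition~\ref{prop:first}.
\end{proof}

\end{document}
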